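\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyr}{"58}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BS}{\mathfrak{Bs}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\tors}{_{\mathrm{tors}}}
\newcommand{\half}{\tfrac12}

\title{A short proof of the Brauer--Siegel theorem\\ for Legendre elliptic curves}
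\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract --}
Let $q$ be a power of an odd prime $p$, and let $E_d$ be the elliptic curve $y^2=x(x+1)(x+t^d)$ over $K=\F_q(t)$. Griffon showed that
\[ \log\big(|\sha(E_d/K)|\cdot\Reg(E_d/K)\big)\sim\log H(E_d/K) \]
when $d\to\infty$ among the integers prime to $p$. His proof and a later one by Ulmer both rest on an equidistribution theorem modulo $d$. We give a proof which needs, in its place, only the variance of a sum of digits in base $p$. The relative error improves from $O\big((\log\log d/\log d)^{1/4-\varepsilon}\big)$ to $O\big((\log p/\log d)^{1/2}\big)$, with an absolute implied constant.

\medskip
\noindent\textit{Math. Subj. Classification:} 11G05, 11G40, 11T24, 11A63.

\section*{Introduction}
\setcounter{section}{1}

For number fields of bounded degree, the Brauer--Siegel theorem says that the class number times the regulator is about as large as the square root of the discriminant, on a logarithmic scale. An elliptic curve $E$ over $K=\F_q(t)$ has counterparts of these three quantities: the order of its Tate--Shafarevich group $\sha(E/K)$, its N\'eron--Tate regulator $\Reg(E/K)$, and its exponential differential height $H(E/K)$. Hindry and Pacheco \cite{HP16} compared them through the ratio
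\[ \BS(E/K):=\frac{\log\big(|\sha(E/K)|\cdot\Reg(E/K)\big)}{\log H(E/K)}. \]
Granting that $\sha$ is finite, they showed that its limit points as $H(E/K)\to\infty$ lie in $[0,1]$. They also found a first family in which it tends to $1$ unconditionally. Griffon \cite[Thm.~1.1]{GriL} then treated the Legendre family:

\begin{theo}[Griffon]\label{theo.main}
Let $\F_q$ have odd characteristic $p$, and let $K=\F_q(t)$. For $d\geq2$ prime to $p$, let $E_d/K$ be the elliptic curve
\begin{equation}\label{eq.model}
E_d:\quad y^2=x(x+1)(x+t^d).
\end{equation}
The group $\sha(E_d/K)$ is finite, and
\[ \log\big(|\sha(E_d/K)|\cdot\Reg(E_d/K)\big)\sim\log H(E_d/K)\sim\frac{\log q}{2}\cdot d\qquad(d\to\infty). \]
\end{theo}

The purpose of this note is to give a simpler proof of this theorem. The proof is effective. It gives $\BS(E_d/K)=1+O\big((\log p/\log d)^{1/2}\big)$ (see Theorem~\ref{theo.strong}), whereas the error term in \cite[\S5]{GriL} is $O_{q,\varepsilon}\big((\log\log d/\log d)^{1/4-\varepsilon}\big)$.

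\medskip

We know of two earlier proofs. Griffon, following the strategy of \cite{HP16}, uses the Birch and Swinnerton-Dyer (BSD) formula to pass to the special value $L^*(E_d/K,1)\in\Z[1/p]$. The difficulty is to show that its denominator is $q^{o(d)}$. To do so, he takes norms from $\Q(\zeta_d)$, bounds them by factoring ideals in the manner of Shioda \cite{Shi}, and applies Stickelberger's theorem. He then sorts the resulting terms according to the divisors $e$ of $d$ and, for the large ones, invokes an average equidistribution theorem in $(\Z/e\Z)^\times$, proved in a separate paper \cite[Thm.~4.1]{GriF}. Ulmer \cite[\S11]{UlmBS} replaces the $L$-function by the $p$-adic cohomology of products of Fermat curves, but he too needs equidistribution. (To our recollection, this use of equidistribution goes back to an argument of Helfgott included in \cite{HP16}.)

\medskip

Here is the plan of our argument. Sections~\ref{sec.curves} and~\ref{sec.L} start from the same published results as \cite{GriL}: the BSD formula and torsion subgroup of $E_d$ \cite{UlmI}, its $L$-function \cite{CHU}, and the classical facts about Gauss sums. These sections also dispose of the easy estimates. The new part is the lower bound on the special value in Section~\ref{sec.lower}, which has two steps.

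First, we work at a single prime above $p$, and treat together all the factors of $L^*(E_d/K,1)$ which are not integral there. They correspond to a set $X$ of fractions $m/d$ modulo $1$ with $pX=X$. The denominator is then controlled by the sums of $\{\theta\}-\half$ over $X$ and over $X+\half$.

Second, multiplication by $p$ shifts digits in base $p$. Such a sum is therefore unchanged if $\{\theta\}-\half$ is replaced by the mean of the first $n$ digits of $\theta$, centred and rescaled. For $n\approx\log d/\log p$ this mean is $O(1/\sqrt n)$ on average over all fractions $m/d$, so the sum is $O(d/\sqrt n)$, whatever the invariant set $X$ may be.

Norms, averages over Galois conjugates, sums over divisors and the equidistribution theorem thus all disappear. The variance of a digit sum is of course familiar from the theory of normal numbers, which began with Borel. The principle that a large set invariant under $\times p$ must be evenly spread is also well known in ergodic theory, in terms of entropy (compare \cite{BLMV}). Our contribution is to observe that this computation suffices for Theorem~\ref{theo.main}.

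\paragraph{Notations}
We write $|X|$ for the size of a finite set $X$, and $\{\theta\}$ for the representative in $[0,1)$ of $\theta\in\R/\Z$. From now on, constants implied by $\ll$ and $O(\cdot)$ are absolute and effective.

\section{The Legendre curves and the BSD formula}\label{sec.curves}

\begin{center}
\emph{In all that follows, $p$ is an odd prime, $q=p^f$, $K=\F_q(t)$, and $d\geq3$ is an integer prime to $p$.}
\end{center}

\subsection{Height, Tamagawa number and torsion}

Let $N$ be the number of monic irreducible factors of $t^d-1$ in $\F_q[t]$. Equivalently, $N$ is the number of orbits of multiplication by $q$ on $\frac1d\Z/\Z$. For any real $k>0$, at most $2q^k$ of these factors have degree $\leq k$, and at most $d/k$ have degree $>k$. The choice $q^k=\sqrt d$ gives the standard bound
\begin{equation}\label{eq.N}
N\leq 2\sqrt d+\frac{2d\log q}{\log d}\ll\frac{d\log q}{\log d}.
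\end{equation}

The model \eqref{eq.model} has discriminant $16t^{2d}(t^d-1)^2$. By Tate's algorithm (see also \cite[\S7]{UlmI}), the bad fibres have type $\mathbf I_{2d}$ at $0$, type $\mathbf I_2$ at the $N$ places dividing $t^d-1$, and type $\mathbf I_{2d}$ or $\mathbf I_{2d}^*$ at $\infty$ according as $d$ is even or odd. The minimal discriminant $\Delta_{\min}$ therefore has degree $12\lceil d/2\rceil$. Writing $\tau(E_d/K)$ for the product of the local Tamagawa numbers, we get
\begin{equation}\label{eq.inv}
H(E_d/K):=q^{\deg\Delta_{\min}/12}=q^{\lceil d/2\rceil},\qquad 1\leq\tau(E_d/K)\leq(2d)^2\cdot2^N.
\end{equation}
By \cite[Prop.~6.1]{UlmI}, the group $E_d(K)\tors$ has order $4$ or $8$.

\subsection{Reduction to the special value}

The $L$-function $L(E_d/K,T)$ is a polynomial with integer coefficients. Let $\rho$ be its order of vanishing at $T=q^{-1}$. As $1-qT$ is a unit of $\Z[[T]]$, the polynomial $L(E_d/K,T)/(1-qT)^\rho$ has integer coefficients too. Hence
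\begin{equation}\label{eq.spval}
L^*_d=L^*(E_d/K,1):=\left.\frac{L(E_d/K,T)}{(1-qT)^\rho}\right|_{T=q^{-1}}\in\Z[1/p].
\end{equation}
The regulator $\Reg(E_d/K)$ is the discriminant of the $\Q$-valued N\'eron--Tate pairing on $E_d(K)$ modulo torsion.

\begin{theo}[Ulmer {\cite[Cor.~11.3]{UlmI}}]\label{theo.BSD}
The BSD conjecture holds for $E_d/K$. In particular, $\sha(E_d/K)$ is finite and
\[ L^*_d=\frac{|\sha(E_d/K)|\cdot\Reg(E_d/K)}{H(E_d/K)}\cdot\frac{q\cdot\tau(E_d/K)}{|E_d(K)\tors|^2}. \]
\end{theo}

This shows that $L_d^*>0$. By \eqref{eq.N}, \eqref{eq.inv} and the bound on torsion, the last fraction has logarithm $O(d\log q/\log d)$. Since $\log H(E_d/K)\geq\frac d2\log q$, we obtain:

\begin{coro}\label{coro.red}
One has
\[ \BS(E_d/K)=1+\frac{\log L^*_d}{\log H(E_d/K)}+O\Big(\frac1{\log d}\Big). \]
\end{coro}

\section{The $L$-function and its special value}\label{sec.L}

\subsection{Gauss and Jacobi sums}

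Choose a prime $\gP$ above $p$ in the ring $\overline\Z$ of algebraic integers. Let $\ord$ be the corresponding valuation of $\overline\Q$, scaled so that $\ord p=1$. We regard finite fields of characteristic $p$ as subfields of $\overline\Z/\gP$. The Teichm\"uller character $\omega$ sends a nonzero $u\in\overline\Z/\gP$ to the root of unity of order prime to $p$ which lifts $u$.

Let $Q=p^r$, and let $\theta\in\R/\Z$ be nonzero with $(Q-1)\theta=0$. Then $\chi_\theta:=\omega^{-(Q-1)\{\theta\}}$ is a nontrivial character of $\F_Q^\times$, and $\chi_{1/2}$ is the quadratic character. The Gauss sum $g_Q(\theta):=\sum_{u\in\F_Q^\times}\chi_\theta(u)\zeta_p^{\Tr u}$, where $\Tr$ is the trace to $\F_p$, has complex absolute value $\sqrt Q$. Stickelberger's theorem \cite[Prop.~6.13 and Lemma~6.14]{Was} states that
\begin{equation}\label{eq.stick}
\ord g_Q(\theta)=\sum_{j=0}^{r-1}\{p^j\theta\}.
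\end{equation}
If moreover $\theta\neq\half$, the Jacobi sum $J_Q(\theta):=\sum_{u\in\F_Q\smallsetminus\{0,1\}}\chi_\theta(u)\chi_{1/2}(1-u)$ equals $g_Q(\theta)g_Q(\half)/g_Q(\theta+\half)$, and $g_Q(\half)^2=\pm Q$ (see \cite[\S6.1]{Was}). Thus
\begin{equation}\label{eq.jacobi}
\frac{J_Q(\theta)^2}{Q}=\pm\frac{g_Q(\theta)^2}{g_Q(\theta+\half)^2}.
\end{equation}

\subsection{The special value as a product}

Let $Z_d$ be the set of elements of $\frac1d\Z/\Z$ other than $0$ and $\half$, and let $\Orb$ be the set of orbits of multiplication by $q$ on $Z_d$. For $o\in\Orb$, pick $\theta\in o$, put $Q=q^{|o|}$, so that $(Q-1)\theta=0$, and set
\[ \alpha_o:=J_Q(\theta)^2/Q. \]
The substitution $u\mapsto u^q$ shows that $\alpha_o$ does not depend on the choice of $\theta$. By \eqref{eq.jacobi}, $|\alpha_o|=1$.

\begin{theo}[Concei\c c\~ao, Hall, Ulmer {\cite[Thm.~3.2.1]{CHU}}]\label{theo.L}
One has
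\[ L(E_d/K,T)=\prod_{o\in\Orb}\big(1-\alpha_o\cdot(qT)^{|o|}\big). \]
\end{theo}

(The index $i\in\Z/d\Z$ of \cite{CHU} corresponds to $\theta=-i/d$. The Jacobi sums used there agree with ours up to a sign, which disappears on squaring.) Since $(1-z^{|o|})/(1-z)$ takes the value $|o|$ at $z=1$, it follows that
\begin{equation}\label{eq.prod}
L^*_d=\prod_{o\in\Orb}\beta_o,\qquad\text{where}\quad\beta_o:=\begin{cases}1-\alpha_o&\text{if }\alpha_o\neq1,\\ |o|&\text{if }\alpha_o=1.\end{cases}
\end{equation}

\subsection{The upper bound}

\begin{prop}\label{prop.upper}
There is an absolute effective constant $A>0$ such that
\[ \frac{\log L^*_d}{\log H(E_d/K)}\leq A\cdot\frac{\log\log d}{\log d}. \]
\end{prop}

\begin{proof}
We have $|\beta_o|\leq2|o|$. The inequality $\log z\leq z$, with $z=|o|/\log d$, gives $\log(2|o|)\leq\log(2\log d)+|o|/\log d$. There are at most $N$ orbits, of total length at most $d$, so
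\[ \log L^*_d\leq N\log(2\log d)+\frac d{\log d}. \]
We conclude by \eqref{eq.N} and \eqref{eq.inv}.
\end{proof}

\section{The lower bound on the special value}\label{sec.lower}

We now show that the denominator of $L_d^*$ is small, and hence that $L_d^*$ cannot be too close to $0$.

\begin{theo}\label{theo.lower}
One has
\[ \frac{\log L^*_d}{\log H(E_d/K)}\geq-12\cdot\Big(\frac{\log p}{\log d}\Big)^{1/2}. \]
\end{theo}

\subsection{Proof of Theorem \ref{theo.lower}}

For a finite subset $X$ of $\R/\Z$, put
\[ S(X):=\sum_{\theta\in X}\big(\{\theta\}-\half\big). \]
We need one lemma, which is proved in \S\ref{sec.digits}.

\begin{lemm}\label{lemm.digits}
Let $X\subset\R/\Z$ be contained in a coset of $\frac1d\Z/\Z$, and assume that $pX=X$. Then
\[ |S(X)|\leq d\cdot\Big(\frac{2\log p}{\log d}\Big)^{1/2}. \]
\end{lemm}

Multiplication by $p$ permutes $Z_d$, and it permutes the orbits $o\in\Orb$. Let $\theta\in o$. As $p$ is odd, \eqref{eq.stick} and \eqref{eq.jacobi} give
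\begin{equation}\label{eq.ordalpha}
\ord\alpha_o=2\sum_{j=0}^{f|o|-1}\Big(\{p^j\theta\}-\{p^j\theta+\half\}\Big)=2\sum_{i=0}^{f-1}\Big(S(p^io)-S(p^io+\half)\Big).
\end{equation}
For the second equality, write $p^j=p^iq^k$ with $0\leq i<f$ and $0\leq k<|o|$, and note that $q^k\theta$ runs once through $o$.

Let $X\subset Z_d$ be the union of the orbits $o$ with $\ord\alpha_o<0$. Since $p^fo=o$, formula \eqref{eq.ordalpha} shows that $\ord\alpha_{po}=\ord\alpha_o$. Hence $pX=X$, and so also $p(X+\half)=X+\half$.

In the product \eqref{eq.prod}, we have $\ord\beta_o=\ord\alpha_o$ if $o\subset X$, and $\ord\beta_o\geq0$ otherwise. We sum \eqref{eq.ordalpha} over the orbits contained in $X$, use $p^iX=X$, and apply Lemma~\ref{lemm.digits} to $X$ and to $X+\half$:
\[ \ord L^*_d\ \geq\ \sum_{o\subset X}\ord\alpha_o\ =\ 2f\cdot\big(S(X)-S(X+\half)\big)\ \geq\ -4fd\cdot\Big(\frac{2\log p}{\log d}\Big)^{1/2}. \]
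Being a positive element of $\Z[1/p]$, the number $L_d^*$ is a positive integer multiple of $p^{\ord L_d^*}$. Therefore
\[ \log L^*_d\ \geq\ \ord L_d^*\cdot\log p\ \geq\ -4d\log q\cdot\Big(\frac{2\log p}{\log d}\Big)^{1/2}. \]
The theorem follows, because $\log H(E_d/K)\geq\frac d2\log q$ and $8\sqrt2<12$.\qed

\subsection{Proof of the digit lemma}\label{sec.digits}

If $d<p$, the trivial bound $|S(X)|\leq d/2$ is enough. Otherwise, let $n\geq1$ be the integer with $p^n\leq d<p^{n+1}$. Then $2n\geq\log d/\log p$, so it suffices to prove that $|S(X)|\leq d/\sqrt n$.

For $j\geq1$, the $j$-th digit of $\{\theta\}$ in base $p$ is $p\{p^{j-1}\theta\}-\{p^j\theta\}\in\{0,\dots,p-1\}$. Subtracting $\frac{p-1}2$ from it and dividing by $p-1$, we get
\[ b_j(\theta):=\frac{p\big(\{p^{j-1}\theta\}-\half\big)-\big(\{p^j\theta\}-\half\big)}{p-1}\ \in\ D:=\Big\{\frac a{p-1}-\frac12\ :\ a=0,\dots,p-1\Big\}. \]
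Multiplication by $p$ permutes the finite set $X$, so $\sum_{\theta\in X}b_j(\theta)=S(X)$ for every $j$. Consequently
\begin{equation}\label{eq.shift}
n\cdot S(X)=\sum_{\theta\in X}\big(b_1(\theta)+\dots+b_n(\theta)\big).
\end{equation}
Prescribing the first $n$ digits confines $\{\theta\}$ to an interval of length $p^{-n}$, and distinct points of $X$ are at least $1/d$ apart. Each word $w\in D^n$ thus occurs as $(b_1(\theta),\dots,b_n(\theta))$ for at most $dp^{-n}+1\leq2dp^{-n}$ points $\theta\in X$. By \eqref{eq.shift} and the Cauchy--Schwarz inequality,
\[ n\cdot|S(X)|\leq\frac{2d}{p^n}\sum_{w\in D^n}|w_1+\dots+w_n|\leq2d\cdot\bigg(\frac1{p^n}\sum_{w\in D^n}(w_1+\dots+w_n)^2\bigg)^{1/2}. \]
Expand the square. The terms $w_iw_j$ with $i\neq j$ sum to zero because $D=-D$, and $w_i^2\leq\frac14$ for each $i$. Hence $n\cdot|S(X)|\leq2d\sqrt{n/4}=d\sqrt n$, as required.\qed

\section{Conclusion}\label{sec.conclusion}

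Insert Proposition~\ref{prop.upper} and Theorem~\ref{theo.lower} into Corollary~\ref{coro.red}. For $d\geq3$, the term $O(1/\log d)$ is absorbed on both sides, and we arrive at the following statement.

\begin{theo}\label{theo.strong}
There is an absolute effective constant $C>0$ with the following property. For every finite field $\F_q$ of odd characteristic $p$ and every $d\geq3$ prime to $p$, the group $\sha(E_d/K)$ is finite and
\[ 1-C\cdot\Big(\frac{\log p}{\log d}\Big)^{1/2}\ \leq\ \frac{\log\big(|\sha(E_d/K)|\cdot\Reg(E_d/K)\big)}{\log H(E_d/K)}\ \leq\ 1+C\cdot\frac{\log\log d}{\log d}. \]
\end{theo}

Since $\log H(E_d/K)=\lceil d/2\rceil\log q$, letting $d\to\infty$ proves Theorem~\ref{theo.main}. The quantitative form of that theorem given in \cite[\S5]{GriL} follows as well.

\begin{thebibliography}{BLMV09}

\bibitem[BLMV09]{BLMV}
J.~Bourgain, E.~Lindenstrauss, P.~Michel and A.~Venkatesh,
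Some effective results for $\times a\times b$,
\emph{Ergodic Theory Dynam. Systems} 29 (2009), 1705--1722.

\bibitem[CHU14]{CHU}
R.~Concei\c c\~ao, C.~Hall and D.~Ulmer,
Explicit points on the Legendre curve II,
\emph{Math. Res. Lett.} 21 (2014), 261--280. arXiv:1307.4251.

\bibitem[Gri18a]{GriL}
R.~Griffon,
Analogue of the Brauer--Siegel theorem for Legendre elliptic curves,
\emph{J. Number Theory} 193 (2018), 189--212. arXiv:1706.07728.

\bibitem[Gri18b]{GriF}
R.~Griffon,
A Brauer--Siegel theorem for Fermat surfaces over finite fields,
\emph{J. Lond. Math. Soc.} 97 (2018), 523--549. arXiv:1612.08721.

\bibitem[HP16]{HP16}
M.~Hindry and A.~Pacheco,
An analogue of the Brauer--Siegel theorem for abelian varieties in positive characteristic,
\emph{Mosc. Math. J.} 16 (2016), 45--93.

\bibitem[Shi87]{Shi}
T.~Shioda,
Some observations on Jacobi sums,
\emph{Adv. Stud. Pure Math.} 12 (1987), 119--135.

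\bibitem[Ulm14]{UlmI}
D.~Ulmer,
Explicit points on the Legendre curve,
\emph{J. Number Theory} 136 (2014), 165--194. arXiv:1002.3313.

\bibitem[Ulm19]{UlmBS}
D.~Ulmer,
On the Brauer--Siegel ratio for abelian varieties over function fields,
\emph{Algebra Number Theory} 13 (2019), 1069--1120. arXiv:1806.01961.

\bibitem[Was97]{Was}
L.~C.~Washington,
\emph{Introduction to Cyclotomic Fields}, 2nd ed.,
Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}

\end{document}
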